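\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Transitive attracting sets of coherent systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angeli, Hirsch and Sontag showed that when all feedback loops of a
differential equation are positive, a finitely transitive attracting
set is an equilibrium. This note gives a short proof from first
principles, with no induction on dimension. An example shows that the
quasicooperative case of their theorem needs a hypothesis on the
domain, which is used in their proof but missing from their statement.
\end{abstract}

\tableofcontents

\section{Introduction}

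By a \emph{system} we mean an equation
\[
 \frac{dx}{dt}=F(x),\qquad x\in X,\quad t\ge0,
\]
that generates a local semiflow on a convex set $X\subset\R^n$ with
nonempty interior, where $F$ is the restriction of a $C^1$ vector field
on an open set. The state reached from $x$ at time $t$ is written $x(t)$.

The \emph{interaction graph} has vertices $1,\dots,n$, with an edge from
$j$ to $i\ne j$ when $\partial F_i/\partial x_j\not\equiv0$ on $X$. The
edge has sign $+1$ if this derivative is nonnegative throughout $X$,
sign $-1$ if it is nonpositive throughout $X$, and otherwise no sign. If
all edges of a directed path have signs, their product is the sign of
the path. A \emph{loop} is a closed directed path. Following
\cite[Section~3]{AHS}, the system is
\begin{itemize}
\item \emph{cooperative} if all edges have sign $+1$,
\item \emph{quasicooperative} if all edges lying on loops have sign $+1$,
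\item \emph{coherent} if all loops have sign $+1$.
\end{itemize}
The remaining terms are defined in Sections \ref{sec:attr} and
\ref{sec:order}.

\subsection{Statement of results}

\begin{theorem}\label{th:main}
Let $A$ be a finitely transitive attracting set of a system. Each of the
following conditions implies that $A$ is a single equilibrium.
\begin{description}
\item[(i)] $F$ is coherent and $X$ is relatively open in a box.
\item[(ii)] $F$ is quasicooperative, $X$ is locally order convex, and
the points of $A$ are all strongly accessible from above, or all from
below.
\item[(iii)] $F$ is cooperative, and some maximal point of $A$ is
strongly accessible from above, or some minimal point from below. If $A$
is topologically transitive, it is enough that any one point of $A$ be
strongly accessible from either side.
\end{description}
\end{theorem}

This corresponds as follows to the main theorem of Angeli, Hirsch \&
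Sontag \cite[Theorem~1]{AHS}.

Case (i) contains their case (i), since $\R^n$ and coordinate halfspaces
are boxes.

Their case (ii) is stated with no condition on $X$. Its proof, however,
invokes \cite[Lemma~5]{AHS}, which concerns four kinds of domains. All
four are relatively open in boxes, and so are covered by both (i) and
(ii) above. With no condition on $X$ the statement is false:

\begin{theorem}\label{th:example}
Some quasicooperative system on a closed convex subset of $\R^6$ has a
topologically transitive attracting $2$-torus, all of whose points are
strongly accessible from above.
\end{theorem}

Their case (iii) asks that each point of $A$ be strongly accessible
``from above or below''. The precise form that they give it in
\cite[Theorem~16]{AHS}, and prove, is the first sentence of (iii) above.
If the looser wording is read as letting the side vary from point to
point, one situation is left over: $A$ is not topologically transitive,
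its maximal points are accessible only from below, and its minimal points
only from above. For domains outside (i), that situation is treated
neither by the argument of \cite{AHS} nor here, and I do not know whether
it can occur.

\subsection{Motivations and earlier work}

Thomas \cite{Thomas} conjectured that stable oscillation requires a
negative feedback loop. The result of \cite{AHS} confirms this, and also
excludes transitive chaotic attractors. Theirs is the only proof I know
for coherent systems. Hirsch \cite{Hirsch19} later gave a brief argument
against chaotic attracting sets of monotone maps in strongly ordered
spaces. It rests on an earlier theorem of his on periodic orbits in
attractors \cite{Hirsch85}, and does not address coherent systems.

Several ideas below are borrowed. From \cite{AHS} come the use of the
triangular structure of $F$, the change of signs in Lemma
\ref{th:graph}, and the plan of showing that a maximal point of $A$ is
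isolated by comparison with an orbit that starts above it. Lemma
\ref{th:compare} is a form of the M\"uller--Kamke comparison theorem. In
Proposition \ref{th:mon}, Step~1 adapts the time shift behind the
colimiting principle, and Step~3 ends like the first half of the usual
proof of the convergence criterion. For these classical tools see Smith
\cite[Chapters 1 and 3]{Smith}. Everything needed is proved here.

\subsection{Structure of proofs}

For monotone semiflows, the main observation is that maximal points of
$A$ are equilibria for an immediate reason, before anything is known
about convergence of orbits. Every point of $A$ lies below a maximal
point, and an orbit that starts below an equilibrium stays below it.
Together with the pigeonhole principle, this replaces Propositions 11, 13
and 14 of \cite{AHS}, including the imported convergence criterion and
the Baire category argument on faces of the orthant.

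For coherent systems we look at one block of variables, namely a first
strongly connected component that is not constant on $A$. We project only
$A$ and one further orbit to this block. No fibre systems are
constructed, so there are no hypotheses on domains to carry through an
induction.

Theorem \ref{th:example} is proved in the Appendix and plays no part in
the proof of Theorem \ref{th:main}.

\subsection{Attracting sets}\label{sec:attr}

Write $\gamma(x)$ for the forward orbit of $x$ and $\omega(x)$ for its
omega limit set. A set $A$ \emph{attracts} $x$ if $\gamma(x)$ has compact
closure in $X$ and $\omega(x)\subset A$. An \emph{attracting set} is a
nonempty, compact, connected, invariant set that attracts all points of
one of its neighborhoods in $X$. We call $A$ \emph{finitely transitive}
if
\[
 A=\omega(a_1)\cup\dots\cup\omega(a_m),\qquad a_1,\dots,a_m\in A,
\]
and \emph{topologically transitive} if this holds with $m=1$.

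\subsection{Ordered spaces}\label{sec:order}

For vectors, $x\preceq y$ means $x_i\le y_i$ for all $i$, and $x\prec y$
means in addition that $x\ne y$. A relation between a point and a set is
to hold for all members of the set. A local semiflow is \emph{monotone}
if it preserves $\preceq$. Each point $a$ of a compact set $A$ lies below
a maximal point of $A$: maximize $\sum x_i$ over
$\{x\in A: x\succeq a\}$.

A point $q\in X$ is \emph{strongly accessible from above} if there are
points $y\in X$ arbitrarily near $q$, each satisfying $y\succ N$ for some
neighborhood $N$ of $q$ in $X$. Reversing the order defines accessibility
from below.

A \emph{box} is a product of $n$ intervals, bounded or not. We call $X$
\emph{locally order convex} if each of its points has a neighborhood $W$
in $X$ such that $x\preceq z\preceq y$ with $x,y\in W$ implies $z\in X$.
Relatively open subsets of boxes have this property.

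\section{Cascades}

For a set $S$ of vertices put $x_S=(x_k)_{k\in S}$. A set of vertices is
\emph{initial} if no edge enters it from outside.

\begin{lemma}\label{th:compare}
Let $U,S$ be disjoint sets of vertices such that $U$ and $U\cup S$ are
initial and all edges within $S$ have sign $+1$. Let $x,y\in X$ and
$x_U=y_U$. While both solutions are defined, $x(t)_U=y(t)_U$, and
\[
 x_S\preceq y_S\implies x(t)_S\preceq y(t)_S .
\]
\end{lemma}

\begin{proof}
As $X$ is convex, $d(t)=y(t)-x(t)$ satisfies
\[
 \dot d=J(t)d,\qquad J(t)=\int_0^1F'\bigl(x(t)+\theta d(t)\bigr)\,d\theta .
\]
Since $U$ is initial, $\dot d_U=J_{UU}d_U$, so $d_U\equiv0$. Since
$U\cup S$ is initial, it follows that $\dot d_S=J_{SS}d_S$. On a compact
time interval, $J_{SS}+\lambda I$ has nonnegative entries for large
$\lambda$. Picard iteration for $e^{\lambda t}d_S$ then shows that
$d_S(0)\succeq0$ implies $d_S(t)\succeq0$.
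\end{proof}

The case $U=\varnothing$, $S=\{1,\dots,n\}$ says that cooperative systems
are monotone.

\section{Graphs}

\begin{lemma}\label{th:graph}
Let $F$ be coherent and let $A\subset X$ have more than one point. After
the signs of some variables are changed, there are sets $U,S$ as in Lemma
\ref{th:compare} such that $x_U$ is constant on $A$ and $x_S$ is not. If
$F$ is quasicooperative, no change of sign is needed.
\end{lemma}

\begin{proof}
Let $P(i)$ be the initial set consisting of $i$ and all vertices having a
path to $i$. Among the $i$ for which $x_i$ is not constant on $A$, choose
one with $P(i)$ minimal. Split $P(i)$ into
\[
 S=\{k: P(k)=P(i)\},\qquad U=\{k: P(k)\subsetneq P(i)\}.
\]
Then $i\in S$, the set $U$ is initial, and $x_U$ is constant on $A$ by
minimality. Every edge within $S$ lies on a loop, which settles the
quasicooperative case.

In general, for $k\in S$ all paths from $i$ to $k$ have the same sign
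$\sigma_k$, because a fixed path from $k$ back to $i$ completes each of
them to a loop. (The empty path has sign $+1$.) An edge from $k$ to $l$
within $S$ therefore has sign $\sigma_k\sigma_l$. Replacing $x_k$ by
$\sigma_kx_k$ for all $k\in S$ makes these signs $+1$.
\end{proof}

\section{Monotone dynamics}

\begin{proposition}\label{th:mon}
For a monotone local semiflow on a subset of $\R^n$, let
$A=\omega(a_1)\cup\dots\cup\omega(a_m)$ be compact, connected and
invariant, with all $a_j\in A$. Let $q$ be a maximal point of $A$, and
let $N$ be a relatively open subset of $A$ that meets every $\omega(a_j)$
containing $q$. If $A$ attracts a point $y\succeq N$, then $A=\{q\}$.
\end{proposition}

The condition on $N$ holds if $q\in N$, and also if $m=1$ and
$N\ne\varnothing$.

\begin{proof}
Remove from $A$ those sets $\omega(a_j)$ that do not contain $q$. What
remains is a neighborhood $W$ of $q$ in $A$.

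\smallskip
\emph{Step 1. Every maximal point $p$ of $A$ that lies in $W$ is an
equilibrium.}
Choose $j$ with $p\in\omega(a_j)$. This limit set contains $q$, so it
meets $N$. Hence the orbit of $a_j$ is in $N$ during some time interval
$[\tau-\eps,\tau]$, $\eps>0$. Put $b=a_j(\tau)$. From
$a_j(\tau-s)\preceq y$ we get
\[
 b\preceq y(s)\qquad(0\le s\le\eps).
\]
Take $t_k\to\infty$ such that $b(t_k)\to p$ and $y(t_k)$ converges, say
to $z\in A$. By monotonicity and continuity, $p\preceq z(s)$ for
$0\le s\le\eps$. As $p$ is maximal, $z(s)=p$ for all these $s$. Thus $p$
is an equilibrium.

\smallskip
Now let $a$ be any of the $a_j$ with $q\in\omega(a_j)$, and choose new
times $t_k\uparrow\infty$ with $a(t_k)\to q$.

\smallskip
\emph{Step 2. The point $q$ is an equilibrium, and $a(t_k)\preceq q$ for
large $k$.}
Choose maximal points $p_k\succeq a(t_k)$ of $A$. Every limit point of
the $p_k$ is $\succeq q$, so $p_k\to q$. For large $k$, Step 1 shows that
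$p_k$ is an equilibrium, and therefore $p_k\succeq\omega(a)$. In
particular $p_k\succeq q$, so $p_k=q$.

\smallskip
\emph{Step 3. $\omega(a)=\{q\}$.}
Pass to a subsequence along which $a(t_k)\preceq q$, with equality in the
same set of coordinates for every $k$. In the other coordinates $a(t_k)$
eventually exceeds $a(t_1)$. So $c=a(t_1)$ satisfies $c\preceq c(T)$ for
some $T>0$. The sequence $c(kT)$ then increases to a point $e\in A$ with
$e(T)=e$, and $\omega(a)$ is the periodic orbit of $e$. Since this orbit
contains the equilibrium $q$, it is $\{q\}$.

\smallskip
It follows that $W=\{q\}$. So $q$ is isolated in the connected set $A$,
and $A=\{q\}$.
\end{proof}

\section{Proof of the main theorem}

As $A$ is invariant, it suffices to show that it is a point. Replacing
$x$ by $-x$ if necessary, assume that the accessibility in (ii) or (iii)
is from above.

Case (iii) is immediate from Proposition \ref{th:mon}: the local semiflow
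is monotone, and accessibility supplies $N$ and a point $y\succeq N$
close enough to $A$ to be attracted.

In cases (i) and (ii), suppose that $A$ is not a point and apply Lemma
\ref{th:graph}. Changes of sign occur only in case (i), whose hypothesis
they preserve. Put $\pi x=x_S$, and choose $q\in A$ with $\pi q$ maximal
in $\pi A$. Arbitrarily near $q$ there are points $y\in X$ such that
\begin{equation}\label{eq:y}
 y_U=q_U,\qquad\text{and for each $k\in S$,}\quad
 y_k>q_k\ \text{ or }\ y_k=\max_{x\in X}x_k .
\end{equation}
In case (i), slightly increase each $q_k$, $k\in S$, that is not the
upper endpoint of its side of the box. In case (ii), take $y'\in X$ near
$q$ and above a neighborhood of $q$ in $X$, and reset its coordinates
outside $S$ to those of $q$. The resulting $y$ satisfies
$q\preceq y\preceq y'$, so it lies in $X$. If $y'_k=q_k$, then $x_k$ has
a local maximum on $X$ at $q$, which is global by convexity.

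Fix such a $y$ attracted to $A$. By Lemma \ref{th:compare},
$y(t)_U=q(t)_U$, so $x_U$ is constant on the compact, positively
invariant set $K=A\cup\gamma(y)$. The same lemma now gives
\[
 \pi x\preceq\pi x'\implies\pi(x(t))\preceq\pi(x'(t))
 \qquad(x,x'\in K,\ t\ge0).
\]
Used in both directions, this shows that $\pi(x(t))$ depends only on $t$
and $\pi x$. The semiflow on $K$ thus descends to a monotone semiflow on
$\pi K$, which is continuous because $K$ is compact. For this semiflow,
$\pi A$ is compact, connected, invariant and finitely transitive, and it
attracts $\pi y$. By \eqref{eq:y}, $\pi y$ lies above a neighborhood of
$\pi q$ in $\pi A$. Proposition \ref{th:mon} shows that $\pi A$ is a
point, contrary to the choice of $S$. \qed

\section{Appendix: The hypothesis on the domain}

Here we prove Theorem \ref{th:example}. Write $\one$ for a vector all of
whose entries are $1$.

\paragraph{Reduction.}
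It suffices to find a cooperative system $F_0$ on a closed convex set
$X_0\subset\R^5$ with a topologically transitive attracting torus $A$,
accessible or not. Given one, define
\[
 X=\{(p+u\one,u): p\in X_0,\ u\ge0\},\qquad
 F(p+u\one,u)=(F_0(p)-u\one,\,-u).
\]
This system is linearly conjugate to $\dot p=F_0(p)$, $\dot u=-u$, so
$A\times\{0\}$ is a transitive attracting set. It is quasicooperative
because no edge enters the vertex of $u$. Each point $(a,0)$ is strongly
accessible from above, by the points $(a+\eps\one,\eps)$.

\paragraph{Construction.}
As in Smale's construction \cite{Smale}, we place the dynamics in an
unordered subspace. On the torus it will be an irrational flow stopped at
one point, a Stepanoff flow \cite{Oxtoby}.

Use coordinates $(x,z)\in\R^4\times\R$, and put
\[
 r=\tfrac14\textstyle\sum x_i,\qquad w=x-r\one,\qquad \rho=|w|,\qquad
 s=\rho-4r,\qquad v=-z .
\]
Thus $w$ ranges over a three-dimensional space $H$, which we identify
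with $\{r=v=0\}$. Take a smooth vector field $V$ on $H$, supported in
$\{\rho<1/32\}$, with an attracting torus $A$ that passes through $0$ and
carries an irrational linear flow. Let $L\ge1$ be a Lipschitz constant
for $G(w)=w+\rho^2V(w)$. Fix a smooth nonincreasing function $\beta$,
equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
 h=s^{1/4}\beta(v/s)^3\quad(s>0),\qquad h=0\quad(s\le0).
\]
For a large constant $M\ge8L$, define $F_0$ on
\[
 X_0=\{\rho\le\tfrac1{16},\ Mr\le v\le2Mr\}
\]
by
\begin{equation}\label{eq:ex}
\begin{gathered}
 \dot w=-(\rho^{1/4}+2r)w+hG(w),\\
 \dot r=(M^2h-r)r,\qquad \dot v=(M^2h-r)v .
\end{gathered}
\end{equation}
Note that $r\ge0$ and $0\le h\le\rho^{1/4}$ on $X_0$.

The function $h$ is homogeneous of degree $1/4$, and smooth near each
nonzero point of the wedge $Mr\le v\le2Mr$. A cutoff homogeneous of
degree $0$ makes it smooth on $\R^5\setminus\{0\}$ without changing it on
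the wedge. Its product with a smooth function vanishing at $0$ is then
$C^1$. Since $\rho^{1/4}w$ is also $C^1$, the field $F_0$ has a $C^1$
extension to $\R^5$.

\paragraph{The torus is attracting and transitive.}
The set $X_0$ is positively invariant, because $r$ and $v$ satisfy the
same scalar linear equation along a solution, and $\dot\rho\le0$ when
$\rho\ge1/32$.

On $H$ the system is $\dot w=\rho^{9/4}V(w)$. Its forward orbits are
those of $V$, except that an orbit of $V$ reaching $0$ is replaced by one
converging to $0$. So $A$ is invariant, is topologically transitive, and
attracts a neighborhood of itself in $H$.

At all other points of $X_0$ we have $r>0$. Put $\kappa=\rho/r$. Where
$h>0$ we have $Mr\le v<s\le\rho$, so $\kappa>1$. Hence
\[
 \dot\kappa\le(L-M^2)h\kappa\le-h .
\]
Thus $\kappa$ and $\int_0^th$ are bounded by $\kappa(0)$. The formula
\[
 r(t)=r(0)\exp\Bigl(M^2\int_0^th-\int_0^tr\Bigr)
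\]
shows that the solution is bounded, that $r(t)$ converges, and that its
limit cannot be positive. As $\rho\le\kappa(0)r$ and $0\le v\le2Mr$, the
solution tends to $0\in A$.

\paragraph{The system is cooperative.}
By continuity it suffices to check this at interior points of $X_0$ with
$\rho>0$. Write $\partial_j=\partial/\partial x_j$, and let $h_s,h_v$ be
the derivatives of $h$ as a function of $(s,v)$. Then $h_s\ge0$,
$h_v\le0$ and $\partial_js=w_j/\rho-1\in[-2,0]$, so
$-2h_s\le\partial_jh\le0$. With $\xi=G(w)+M^2r\one$, Equation
\eqref{eq:ex} reads
\[
 \dot x_i=-\rho^{1/4}w_i-2rw_i-r^2+h\xi_i,\qquad \dot z=(r-M^2h)v .
\]

First, $\partial_j\dot z=(\frac14-M^2\partial_jh)v\ge0$.

Second, $\partial\dot x_i/\partial z=-h_v\xi_i$. Where $h_v\ne0$ we have
$s\le2v$, hence $\rho\le2v+4r\le8Mr$ and $\xi_i\ge M^2r-L\rho\ge0$.

Third, let $i\ne j$. Since $w_iw_j\le\rho^2/2$ and $\rho^{3/4}\le1/8$,
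\[
 \partial_j\dot x_i
 =\frac{\rho^{1/4}}4\Bigl(1-\frac{w_iw_j}{\rho^2}\Bigr)-\frac{w_i}2
   +\partial_j(h\xi_i)
 \ \ge\ \frac{\rho^{1/4}}{16}+\partial_j(h\xi_i).
\]
The last term vanishes where $v\ge s$. Where $v<s$ we have $Mr\le\rho$,
and so $\rho/2\le s\le\rho$. Writing $\beta$ for $\beta(v/s)$, we obtain
\[
 h\ge\tfrac12\rho^{1/4}\beta^3,\qquad
 \partial_j\xi_i\ge\tfrac14M^2-L\ge\tfrac18M^2,
\]
\[
 |\xi_i|\le2M\rho,\qquad |\partial_jh|\le C\rho^{-3/4}\beta^2,
\]
where $C$ depends only on the chosen function $\beta$. Therefore
\[
 \partial_j\dot x_i\ge
 \frac{\rho^{1/4}}{16}\bigl(1+M^2\beta^3-32CM\beta^2\bigr).
\]
The inequality $1+b^3\ge b^2$ for $b=M^{2/3}\beta$ gives
$1+M^2\beta^3\ge M^{4/3}\beta^2$. So $\partial_j\dot x_i\ge0$ once
$M^{1/3}\ge32C$. \qed

\end{document}
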